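\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\N}{\mathbb N}
\newcommand{\ck}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\ot}{\otimes}
\newcommand{\eps}{\varepsilon}
\newcommand{\pr}{\operatorname{pr}}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf On the Banach space isomorphism problem\\ for AF C*-algebras of Type I}

\vspace{.3in}
{\bf ABSTRACT}
\end{center}

Power proved that the AF C*-algebras which are not of Type I form a single Banach space isomorphism class. We determine the complexity of the rest of the classification. The subhomogeneous AF algebras are isomorphic to spaces $C(X)$. For every other Type I AF algebra $D$, isomorphism is a complete analytic equivalence relation on the Type I AF algebras with dual isomorphic to $D^*$. This already happens for algebras with separable dual whose irreducible representations are all finite-dimensional.

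\vspace{.3in}

An AF algebra is a direct limit of a sequence of finite-dimensional C*-algebras. Extending work of Arazy \cite{ara}, Power \cite{pow} showed that every AF algebra which is not of Type I is isomorphic, as a Banach space, to the Fermion algebra $F$. Kirchberg \cite{kir} reached the same conclusion for all separable nuclear C*-algebras which are not of Type I. These results leave the Type I algebras open. Power sorted their Bratteli diagrams into nine types and conjectured that there are nine dual spaces. He expected some of the types to split into families indexed by ordinals, as the spaces $C(X)$ with $X$ countable do \cite{bp}. On the dual side, Haagerup, Rosenthal and Sukochev \cite{hrs} have since classified the separable preduals of hyperfinite semifinite von Neumann algebras. See \cite{ros} for a survey.

We complete Power's theorem to a trichotomy covering all AF algebras (Theorem 2.1). Apart from his case and the subhomogeneous case, where the classical theory applies, fixing the dual space still leaves a classification problem as hard as that of all separable Banach spaces. More precisely, every analytic equivalence relation is Borel reducible to it. In particular there are $2^{\aleph_0}$ isomorphism types, and no system of countable structures, assigned in a Borel way, can classify them. This is in contrast with Elliott's classification up to $*$-isomorphism \cite{ell}.

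The basic examples (Theorem 2.2) are minimal in two respects. Their irreducible representations are finite-dimensional, whereas a bound on the dimensions gives a space $C(X)$. They have a composition series of length $\omega$ whose quotients are $c_0$-sums of matrix algebras, whereas finite length allows only three Banach spaces, even if the compact operators are admitted as summands (Theorem 2.3).

To each countable compact graph $V$ we attach an AF algebra $A(V)$. Its spectrum is made of nested copies of $V$, and only adjacent points can fail to have disjoint neighbourhoods. The Banach space does not see any single layer of this structure, because extensions split linearly. The key step, Lemma 1.4, shows that a bounded factorisation through another C*-algebra must respect some layer almost exactly, once there are enough layers. A complemented embedding of $A(V)$ in $A(V')$ then yields a measure-valued embedding of $V$ in $V'$. In Section 2 we construct graphs for which such embeddings are rigid.

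The main analytic tool is an inequality of Haagerup and Pisier \cite{hp}. The principle that a loss at each layer accumulates goes back to Amir \cite{ami}, and the graph of inseparable points was used by Somerset \cite{som} to study derivations. Our mutually incomparable building blocks are expanders, in the spirit of Hume \cite{hum}. The coding of an analytic relation by the branches of a tree is due to Louveau and Rosendal \cite{lr}. We use it as Ferenczi, Louveau and Rosendal \cite{flr} did in proving that isomorphism of separable Banach spaces is complete analytic.

We write $X\approx Y$ for isomorphism of Banach spaces, and $X\prec Y$ if $X$ is isomorphic to a complemented subspace of $Y$. The Cantor set $\{0,1\}^\N$ is $\Delta$, the algebra of compact operators is $\ck$, and $\cR=(\sum_k\oplus M_k)_{c_0}$. The symbol $\E$ denotes an average over a finite set.

\section{AF algebras associated with a compact graph}

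A \emph{compact graph} is a countably infinite compact metric space $V$ with a closed, reflexive, symmetric relation $\sim$ (adjacency) and a distinguished point $\infty$ which is adjacent to every point. A \emph{letter} is a triple $(x^1,x^2,i)$ with $x^1\sim x^2$ and $i\in\N$. A \emph{word} $w$ is a finite sequence of letters, of length $|w|$. The rows and columns of $M_2^{\ot j}$ are indexed by $\{1,2\}^j$.

Fix $n$ and consider the C*-algebra
\[
\prod_{|w|\le n}C(V,M_2^{\ot|w|}).
\]
For $f\in C(V,M_2^{\ot|w|})$ define an element $\iota_w(f)$ of this product as follows. Its coordinate at $w$ is $f$. At a word which begins with $w$ followed by the letter $(x^1,x^2,i)$, its coordinate is the constant function
\[
\bigl(f(x^1)\ot e_{11}+f(x^2)\ot e_{22}\bigr)\ot1 .
\]
Its other coordinates are zero. Each $\iota_w$ is an injective $*$-homomorphism. Let $A_n(V)$ be the closed linear span of the ranges of these maps, and let $\pi_{w,x}(a)$ be the value at $x$ of the $w$-coordinate of $a$.

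Let $A(V)$ be the $c_0$-sum of the algebras $A_n(V)\ot M_N$, $n,N\ge1$, each repeated countably infinitely often. For a fixed summand and a fixed word $w$, the representations $\pi_{w,x}\ot\mathrm{id}$, $x\in V$, will be said to form a \emph{sheet}. Each sheet is identified with $V$.

\begin{lemma}
{\rm(i)} $A(V)$ is an AF algebra. Its spectrum is the disjoint union of the sheets, and its bidual is a product of matrix algebras in which each size occurs countably infinitely often.

{\rm(ii)} Two points of the spectrum have disjoint neighbourhoods unless they are adjacent points of one sheet. If $W$ is a finite union of sheets and $O\subseteq V$ is open, then the points of $W$ lying over $O$ form a relatively open subset of $W$.

{\rm(iii)} If $V$ is a closed subset of a compact graph $V'$, with the induced adjacency, then $A(V)$ is a quotient of $A(V')$.
\end{lemma}

\begin{proof}
(i) If $w'$ properly extends $w$, then $\iota_w(f)\iota_{w'}(g)=\iota_{w'}(cg)$ for a constant matrix $c$, and similarly in the other order. For incomparable words the product is zero. Hence finitely many words, and the functions which are constant on the cells of a finite clopen partition of $V$, span a finite-dimensional C*-algebra. These algebras form a directed family with dense union, so $A_n(V)$ is a unital AF algebra.

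The words of length at least $j$ span a closed ideal $J_j$. Taking coordinates at the words of length $j$ identifies $J_j/J_{j+1}$ with the $c_0$-sum of the corresponding copies of $C(V,M_2^{\ot j})$. Since $V$ is countable, this gives the spectrum and the bidual.

(ii) The central projection $\iota_w(1)$ is supported on the sheets whose words extend $w$. So any two sheets are separated by a clopen set. For clopen $U\subseteq V$ let $\widetilde U$ be the set of irreducible representations which do not annihilate $\iota_w(1_U)$. It is open, and it meets the sheet of $w$ in $U$. This proves the second assertion. If $x\not\sim x'$, choose clopen neighbourhoods $U,U'$ such that no point of $U$ is adjacent to a point of $U'$. Then $\widetilde U\cap\widetilde U'=\emptyset$, by the definition of $\iota_w$.

(iii) Keep only the coordinates at words formed from $V$, and restrict them to $V$. This sends $\iota_w(f)$ to $\iota_w(f|_V)$ or to $0$, and so is the required surjection.
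\end{proof}

Now let $A$ be a unital C*-algebra, let $B$ be any C*-algebra, and let
\[
u:A\ot M_N\to B,\qquad v:B\to A\ot M_N
\]
be linear maps of norm at most $C$. Averaging over signs shows that, if $\|\sum\pm y_i\|\le1$ for all choices of signs, then
\begin{equation}\label{signs}
\sum u(y_i)u(y_i)^*\le C^2,\qquad \sum u(y_i)^*u(y_i)\le C^2 .
\end{equation}
Define a bilinear map $\Lambda:B\times A\to A$, of norm at most $C^2$, by
\[
\Lambda(b,a)=N^{-2}\sum_{i,i'=1}^N v\bigl(b\,u(a\ot e_{ii'})\bigr)_{ii'} .
\]
If $vu=\mathrm{id}$, then $\Lambda(b,a)\to a$ as $b$ runs through an approximate unit. The next two lemmas concern the matrix entries of $\pi\circ\Lambda$ for a $*$-homomorphism $\pi:A\to M_d$.

\begin{lemma}
Given $C,d,r$ and $\delta>0$ there is an $N$ with the following property. For any $u,v,\pi$ as above and any set $\mathcal F$ of at most $r$ contractions in $B$, there are a representation $\sigma$ of $A$, numbers $\theta_\alpha$ with $\E_\alpha\theta_\alpha^2\le16C^2$, and vectors $\xi_\alpha,\xi'_\alpha,\eta_\alpha(b),\eta'_\alpha(b)$ of norm at most $\theta_\alpha$, such that
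\[
\bigl|\pi(\Lambda(b,a))_{\alpha\beta}-\langle\sigma(a)\xi_\beta,\eta_\alpha(b)\rangle-\langle\sigma(a)\eta'_\beta(b),\xi'_\alpha\rangle\bigr|\le\delta\|a\|
\]
for $a\in A$, $b\in\mathcal F$ and $1\le\alpha,\beta\le d$.
\end{lemma}

\begin{proof}
Take $N\ge d(r+1)$ with $8dC^2N^{-1/2}\le\delta$. Define maps $A\to M_N(B)$ by
\[
\tilde u(a)=N^{-1}\sum e_{ii'}\ot u(a\ot e_{ii'}),\qquad
\hat u(a)=N^{-1}\sum e_{i'i}\ot u(a\ot e_{ii'}).
\]
We claim that for $a=[a_{st}]\in M_N(A)$,
\begin{equation}\label{Nbd}
\|[\tilde u(a_{st})]_{s,t}\|\le C\|a\|,\qquad \|[\hat u(a_{st})]_{t,s}\|\le C\|a\| .
\end{equation}
Represent $B$ faithfully and read indices modulo $N$. The coefficient of the first matrix at unit vectors $(\zeta_{ti'})$ and $(\zeta'_{si})$ equals
\[
\frac1N\sum_{g,h}\E\Bigl\langle u\Bigl(\sum_{s,t}\epsilon_s\epsilon'_t\,a_{st}\ot e_{s+g,t+h}\Bigr)\sum_t\epsilon'_t\zeta_{t,t+h},\ \sum_s\epsilon_s\zeta'_{s,s+g}\Bigr\rangle,
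\]
where $\epsilon_s,\epsilon'_t$ are independent signs. The argument of $u$ has norm $\|a\|$. So the modulus of the coefficient is at most
\[
\frac{C\|a\|}N\sum_h\Bigl(\sum_t\|\zeta_{t,t+h}\|^2\Bigr)^{1/2}\sum_g\Bigl(\sum_s\|\zeta'_{s,s+g}\|^2\Bigr)^{1/2}\le C\|a\| .
\]
For the second matrix use the vectors $\sum_s\epsilon_s\zeta_{s,s+g}$ and $\sum_t\epsilon'_t\zeta'_{t,t+h}$ instead.

For a square matrix $x=[x_{IJ}]$ over a C*-algebra, let $[x]_{(2)}$ be the largest of
\[
\|[x_{IJ}]\|,\qquad\|[x_{JI}]\|,\qquad\Bigl\|\sum x_{IJ}^*x_{IJ}\Bigr\|^{1/2},\qquad\Bigl\|\sum x_{IJ}x_{IJ}^*\Bigr\|^{1/2}.
\]
Haagerup and Pisier \cite[Theorems 0.2 and 0.k]{hp} proved that $[(\phi(x_{IJ}))]_{(2)}\le4\|\phi\|\,[x]_{(2)}$ for every bounded linear map $\phi$ between C*-algebras. Apply this to $\phi=(\pi\ot\mathrm{id})v:B\to M_{dN}$, and put
\[
\Psi(x)=(dN)^{-1}\sum_{I,J}\phi(x_{IJ})_{IJ},\qquad x\in M_{dN}(B).
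\]
This is the value of a vector state at $[\phi(x_{IJ})]$, so $|\Psi(x)|\le4C[x]_{(2)}$. By the Hahn--Banach theorem $\Psi=\Psi_1+\dots+\Psi_4$, where $\Psi_k$ is bounded by $4C$ times the $k$th of the four norms.

Let $x\in M_d(M_N(B))$ have $(1\ot b)\tilde u(a)$ as its $(\alpha,\beta)$ block and zeros elsewhere. Then $\pi(\Lambda(b,a))_{\alpha\beta}=d\,\Psi(x)$. Apply (\ref{signs}) on each of the $N$ cyclic diagonals $i'-i=\text{constant}$. It shows that the third and fourth norms of $x$ are at most $CN^{-1/2}\|a\|$. Hence $d\,|\Psi_3(x)+\Psi_4(x)|\le\delta\|a\|$.

Since $\Psi_1$ is a bounded functional on $M_d(M_N(B))$, there are a representation $\Pi$ of $M_N(B)$ and vectors $\zeta_\alpha,\zeta'_\alpha$, with $\E\|\zeta_\alpha\|^2\le4C$ and $\E\|\zeta'_\alpha\|^2\le4C$, such that
\[
d\,\Psi_1(x)=\langle\Pi(\tilde u(a))\zeta_\beta,\ \Pi(1\ot b)^*\zeta'_\alpha\rangle .
\]
Compress $\Pi\tilde u$ to the span of the vectors $\zeta_\alpha$ and $\Pi(1\ot b)^*\zeta'_\alpha$, $b\in\mathcal F$. This span has dimension at most $N$. The completely bounded norm of a map into $M_m$ is attained at level $m$, so by (\ref{Nbd}) the compression has completely bounded norm at most $C$. It therefore has the form $S^*\sigma_1(\cdot)T$, with $\sigma_1$ a representation and $\|S\|,\|T\|\le C^{1/2}$. (For both facts see \cite[Chapter 8]{pau}.) Put $\xi_\beta=T\zeta_\beta$ and $\eta_\alpha(b)=S\Pi(1\ot b)^*\zeta'_\alpha$.

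In the same way, with new $\Pi,\zeta,\zeta'$,
\[
d\,\Psi_2(x)=\langle\Pi(\hat u(a))\zeta_\alpha,\ \Pi(1\ot b)^*\zeta'_\beta\rangle .
\]
This time (\ref{Nbd}) shows that the transpose of the compression, with respect to an orthonormal basis, has the form $S^*\sigma_2(\cdot)T$. Put $\eta'_\beta(b)=T\,\overline{\Pi(1\ot b)^*\zeta'_\beta}$ and $\xi'_\alpha=S\,\overline{\zeta_\alpha}$, where the bar is conjugation in that basis. Finally let $\sigma=\sigma_1\oplus\sigma_2$, and let $\theta_\alpha^2$ be $C$ times the sum of the squared norms of the four vectors $\zeta_\alpha,\zeta'_\alpha$ that have appeared.
\end{proof}

Functionals on $B$ are extended normally to $B^{**}$. For $m\in B^*$ and $g$ in the centre of $B^{**}$, write $gm$ for the functional $b\mapsto m(gb)$. The function $z\mapsto\|zm\|$ is additive on central projections. It extends to a positive functional $|m|$ on the centre, and $|m|(g)\le\|gm\|$ for self-adjoint $g$.

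\begin{lemma}
There are positive functionals $\kappa_\alpha,\kappa'_\alpha$ on $B$, of norm at most $2$, with the following property. If $\|a\|\le1$ and $m(b)=\pi(\Lambda(b,a))_{\alpha\beta}$, then for every self-adjoint central $g\in B^{**}$,
\[
\|gm\|\le C^2\min\{\kappa_\alpha(g^2),\kappa'_\beta(g^2)\}^{1/2}.
\]
\end{lemma}

\begin{proof}
The row $(\alpha,i)$ of $(\pi\ot\mathrm{id})v$ is a map $T$, of norm at most $C$, from $B$ to a Hilbert space. By the noncommutative little Grothendieck inequality \cite{haa} there are states $f,f'$ with
\[
\|Ty\|^2\le C^2\bigl(f(y^*y)+f'(yy^*)\bigr),
\]
and this extends to $y\in B^{**}$. So every entry $\psi$ of the row satisfies $\|g\psi\|^2\le C^2(f+f')(g^2)$. Let $\kappa_\alpha$ be the average of $f+f'$ over $i$. The first bound follows from the definition of $\Lambda$ and the concavity of the square root. The columns give $\kappa'_\beta$.
\end{proof}

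From now on $A=A_n(V)$ and $vu=\mathrm{id}$. Fix a word $w$ and an integer $p$ with $0\le p\le|w|<n$. For $t\in\{1,2\}^{|w|-p}$, $x\in V$ and a clopen neighbourhood $U$ of $x$, define $m_t(x,U)\in B^*$ by
\[
m_t(x,U)(b)=\E_{s,s'\in\{1,2\}^p}\ \pi_{w,x}\bigl(\Lambda(b,\iota_w(1_U\ot e_{st,s't}))\bigr)_{st,s't},
\]
where $st$ denotes concatenation. For a central projection $z$ in $B^{**}$ put
\[
\mu_x(z)=\E_t\|z\,m_t(x,V)\| .
\]
If $z$ is the support of a closed ideal $I$, we also write $\mu_x(I)$. This is the average norm of the restrictions $m_t(x,V)|_I$. We have $1\le\mu_x(1)\le C^2$. Since $x\mapsto m_t(x,V)$ is weak* continuous, $x\mapsto\mu_x(I)$ is lower semicontinuous.

\begin{lemma}
Given $C\ge1$ and $\eps>0$ there are $n$ and $N$ such that, for any $V,B,u,v$ as above, some pair $(w,p)$ has the following two properties.

{\rm(a)} If $x\sim y$ and $I,J$ are closed ideals of $B$ with $I\cap J=0$, then
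\[
\mu_x(I)+\mu_y(J)\le\tfrac12\bigl(\mu_x(1)+\mu_y(1)\bigr)+\eps .
\]

{\rm(b)} $\E_t\|m_t(x,V)-m_t(x,U)\|\le\eps$ for every $x$ and every clopen $U\ni x$.
\end{lemma}

\begin{proof}
Put $\delta=\eps/20$ and choose positive integers $L,L',L''$ with
\begin{equation}\label{par}
C^2/L'+3C^2(2/L)^{1/2}<9\delta,\qquad 64C^2/\sqrt{L''}\le\delta/2 .
\end{equation}
Let $n=LL'L''+1$, and take $N$ from Lemma 1.2 with $d=2^n$, $r=2^nL''$ and error $\delta/8$. Divide $[0,n-1]$ into $L''$ \emph{windows} $[p,q]$ with $q=p+LL'$, consecutive windows sharing an endpoint. Suppose that no pair satisfies both (a) and (b).

\medskip\noindent\emph{Step 1: choice of a word.} We define words $w_0=\emptyset,w_1,\dots,w_n$, where $w_{j+1}$ is $w_j$ followed by a letter $(x_j^1,x_j^2,i_j)$. For $j<n-1$ let $[p,q]$ be the window with $p\le j<q$. If (b) fails for $(w_j,p)$, at $x$ and $U$, put $x_j^1=x_j^2=x$ and call $j$ \emph{local}. Otherwise choose $x_j^1\sim x_j^2$ and ideals $I_j^1,I_j^2$ for which (a) fails. For $j=n-1$ take any adjacent pair. The integers $i_j$ are specified below.

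Let $\Omega=\{1,2\}^n$, and write $\alpha\equiv_j\beta$ if $\alpha$ and $\beta$ agree after the $j$th place. For such $\alpha,\beta$, with initial segments $\alpha|j$ and $\beta|j$, put
\[
e^j_{\alpha\beta}=\iota_{w_j}(1_V\ot e_{\alpha|j,\beta|j}),\qquad
\tilde e^j_{\alpha\beta}=\iota_{w_j}(1_U\ot e_{\alpha|j,\beta|j}),
\]
the latter only for local $j$. Define representations of $A$ in $M_2^{\ot n}$ by $\pi^n=\pi_{w_n,\infty}$ and
\[
\pi^j(a)=\bigl(\pi_{w_j,x_j^1}(a)\ot e_{11}+\pi_{w_j,x_j^2}(a)\ot e_{22}\bigr)\ot1\qquad(j<n).
\]
Let $\Lambda^j_{\alpha\beta}(a)$ be the functional $b\mapsto\pi^j(\Lambda(b,a))_{\alpha\beta}$.

If $a=\iota_w(f)$, then $\pi^l(a)=\pi^j(a)$ for all $l>j$, unless $w$ extends $w_{j+1}$. Hence, for each $a\in A$, we have $\|\pi^l(a)-\pi^j(a)\|\to0$ as $i_j\to\infty$, uniformly in $l>j$ and in all later choices. We may therefore take $i_j$ so large that
\begin{equation}\label{lsc}
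\Bigl\|\sum_kc_k\Lambda^j_{\alpha_k\beta_k}(a_k)\big|_I\Bigr\|\le\Bigl\|\sum_kc_k\Lambda^l_{\alpha_k\beta_k}(a_k)\big|_I\Bigr\|+\delta\qquad(l>j)
\end{equation}
whenever $\sum|c_k|\le4$, the $a_k$ are among the finitely many elements $e^i_{\alpha\beta},\tilde e^i_{\alpha\beta}$ with $i\le j$, and $I$ is $B$ or one of the ideals chosen at step $j$. Indeed, the functionals on the left form a compact set, so finitely many contractions in $I$ norm them all to within $\delta/2$.

\medskip\noindent\emph{Step 2: choice of a window.} Given a window $[p,q]$, define for $\gamma\in\Omega$, $p\le j\le q$ and $j\le k\le n$
\begin{align*}
m^k_j(\gamma)&=\E_{\alpha\equiv_p\gamma}\,\E_{\beta\equiv_p\gamma}\,\Lambda^k_{\alpha\beta}(e^j_{\alpha\beta}),\\
\chi^k_j(\gamma)&=(\E_{\alpha\equiv_p\gamma}-\E_{\alpha\equiv_j\gamma})(\E_{\beta\equiv_p\gamma}-\E_{\beta\equiv_j\gamma})\,\Lambda^k_{\alpha\beta}(e^j_{\alpha\beta}).
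\end{align*}
For local $j<q$ define $\tilde m^k_j$ like $m^k_j$, with $\tilde e^j$ in place of $e^j$. In the notation attached to the pair $(w_j,p)$,
\begin{equation}\label{ident}
m^j_j(\gamma)=m_t(x_j^{\gamma_{j+1}},V),\qquad t=(\gamma_{p+1},\dots,\gamma_j),
\end{equation}
and likewise $\tilde m^j_j(\gamma)=m_t(x,U)$. We claim that in some window each of the functions
\begin{equation}\label{defects}
m^n_j-m^n_l,\qquad\chi^n_l\qquad(p\le j\le l\le q),\qquad\quad m^n_j-\tilde m^n_j\quad(p\le j<q\text{ local})
\end{equation}
has average norm at most $\delta$.

If not, choose in each window one of these functions $Y$, and contractions $b_\gamma\in B$, with $\E_\gamma|Y(\gamma)(b_\gamma)|>\delta$. Apply Lemma 1.2 to $\pi^n$ and the set of all these contractions. Let $H$ be the space of $\sigma$. Regard $\xi,\xi'$ as elements of $L^2(\Omega,H)$ and $\theta$ as an element of $L^2(\Omega)$, for the uniform probability. For $i\le j<n$ put
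\[
(P_{i,j}\xi)_\alpha=\E_{\beta\equiv_i\alpha}\,\sigma(e^j_{\alpha\beta})\xi_\beta ,
\]
and define $\tilde P_{i,j}$ similarly. The operator $P_{i,j}$ is the orthogonal projection onto
\[
\{\xi:\ \xi_\alpha=\sigma(e^j_{\alpha\beta})\xi_\beta\text{ whenever }\alpha\equiv_i\beta\}.
\]
So it decreases with $i$. It also decreases with $j$, because $e^l_{\alpha\beta}=e^j_{\alpha\beta}e^l_{\beta\beta}$ for $j\le l$ and $\alpha\equiv_j\beta$. For local $j$ we have $\tilde e^j_{\alpha\beta}=e^j_{\alpha\beta}\tilde e^j_{\beta\beta}$ and, since $x_j^1=x_j^2\in U$, also $e^{j+1}_{\alpha\beta}=\tilde e^j_{\alpha\beta}e^{j+1}_{\beta\beta}$. Hence $P_{i,j}\ge\tilde P_{i,j}\ge P_{i,j+1}$.

The projections $P=P_{p,p}-P_{q,q}$ of different windows are therefore orthogonal. In some window,
\[
\|P\xi\|+\|P\xi'\|\le2\|\theta\|/\sqrt{L''}.
\]
Substitute the expression of Lemma 1.2 into $Y(\gamma)(b_\gamma)$ for this window. The error is at most $\delta/2$. If $Y$ is $m^n_j-m^n_l$ or $m^n_j-\tilde m^n_j$, the terms containing $\xi$ add up to
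\[
\E_{\alpha\equiv_p\gamma}\langle(Q\xi)_\alpha,\eta_\alpha(b_\gamma)\rangle ,
\]
with $Q=P_{p,j}-P_{p,l}$ or $Q=P_{p,j}-\tilde P_{p,j}$ respectively. If $Y=\chi^n_l$, then, as $e^l_{\alpha\beta}=e^l_{\alpha\gamma}e^l_{\gamma\beta}$, they add up to
\[
(\E_{\alpha\equiv_p\gamma}-\E_{\alpha\equiv_l\gamma})\langle\sigma(e^l_{\alpha\gamma})(Q\xi)_\gamma,\eta_\alpha(b_\gamma)\rangle,\qquad Q=P_{p,l}-P_{l,l}.
\]
In each case $Q$ is a projection with $Q\le P$. By the Cauchy--Schwarz inequality, the average over $\gamma$ of the modulus is at most $2\|\theta\|\,\|P\xi\|$. Since $(e^j_{\alpha\beta})^*=e^j_{\beta\alpha}$, the terms containing $\xi'$ are handled by exchanging $\alpha$ and $\beta$, and they contribute at most $2\|\theta\|\,\|P\xi'\|$. Thus
\[
\E_\gamma|Y(\gamma)(b_\gamma)|\le4\|\theta\|^2/\sqrt{L''}+\delta/2\le\delta .
\]
This contradiction proves the claim.

\medskip\noindent\emph{Step 3: the contradiction.} Fix a window as in the claim. By (\ref{lsc}),
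\begin{equation}\label{pull}
\E\|m^l_j-m^l_l\|\le2\delta,\qquad\E\|\chi^l_l\|\le2\delta\qquad(p\le j\le l\le q).
\end{equation}
A local $j$ in $[p,q)$ would similarly give $\E\|m^j_j-\tilde m^j_j\|\le2\delta$, contrary to the failure of (b). So no $j$ in $[p,q)$ is local. Let $z_j^1,z_j^2$ be the supports of $I_j^1,I_j^2$, which are orthogonal, and put $\Theta_j=\E\|m^j_j\|\in[1,C^2]$. By (\ref{ident}), the failure of (a) says that
\begin{equation}\label{fail}
2\,\E_\gamma\|z_j^{\gamma_{j+1}}m^j_j(\gamma)\|>\Theta_j+\eps .
\end{equation}
By (\ref{lsc}) and (\ref{pull}), for $p\le j<l\le q$,
\begin{equation}\label{mono}
\Theta_j\le\Theta_l+3\delta,\qquad
\E_\gamma\|z_j^{\gamma_{j+1}}m^j_j(\gamma)\|\le\E_\gamma\|z_j^{\gamma_{j+1}}m^l_l(\gamma)\|+3\delta .
\end{equation}

Among $p+L,p+2L,\dots,q$ there is an $l$ with $\Theta_l\le\Theta_{l-L}+C^2/L'$. For $l-L\le j<l$ we then have $\Theta_l\le\Theta_j+3\delta+C^2/L'$. So (\ref{fail}) and (\ref{mono}) give
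\[
\E_\gamma|m^l_l(\gamma)|\bigl(2z_j^{\gamma_{j+1}}\bigr)>\Theta_l+11\delta-C^2/L' .
\]
Let $r_i(\gamma)$ be $1$ if $\gamma_i=1$ and $-1$ otherwise. Then $2z_j^{\gamma_{j+1}}\le1+r_{j+1}(\gamma)(z_j^1-z_j^2)$. Averaging over $j$, we obtain
\begin{equation}\label{lower}
\E_\gamma\|g_\gamma m^l_l(\gamma)\|>11\delta-C^2/L',\qquad g_\gamma=\frac1L\sum_{j=l-L}^{l-1}r_{j+1}(\gamma)(z_j^1-z_j^2).
\end{equation}
Here $\|g_\gamma\|\le1$, and the average of $g_\gamma^2$ over any class of $\equiv_l$ is at most $1/L$.

Now $m^l_l(\gamma)-\chi^l_l(\gamma)$ is a signed sum of three averages of the functionals $\Lambda^l_{\alpha\beta}(e^l_{\alpha\beta})$. In each of them at least one of $\alpha,\beta$ runs over the whole $\equiv_l$ class of $\gamma$. Suppose, for example, that $\alpha$ does. By Lemma 1.3, applied to $\pi^l$, this term contributes to $\E_\gamma\|g_\gamma m^l_l(\gamma)\|$ at most
\[
C^2\,\E_\alpha\E_{\gamma\equiv_l\alpha}\,\kappa_\alpha(g_\gamma^2)^{1/2}\le C^2(2/L)^{1/2}.
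\]
Together with (\ref{pull}) this gives $\E_\gamma\|g_\gamma m^l_l(\gamma)\|\le2\delta+3C^2(2/L)^{1/2}$. This contradicts (\ref{lower}) and (\ref{par}).
\end{proof}

For a subset $Z$ of a graph let $\mathcal N(Z)$ be the set of points adjacent to some point of $Z$. An \emph{$\eps$-random embedding} of a compact graph $V$ in a compact graph $V'$ is a family $(\nu_x)_{x\in V}$ of positive measures on $V'$, with $|\nu_x(V')-1|\le\eps$, satisfying the following conditions.
\begin{itemize}
\item[(R1)] If $x\sim y$ and $Z\subseteq V'$, then $\nu_x(Z)\le\nu_y(\mathcal N(Z))+\eps$.
\item[(R2)] If $x_i\to x$ and $O\subseteq V'$ is open, then $\nu_x(O)\le\liminf\nu_{x_i}(O)+\eps$.
\item[(R3)] There is a $K<\infty$ such that each point of $V'$ is an atom of $\nu_x$ for at most $K$ points $x$.
\end{itemize}

\begin{theorem}
If $A(V)\prec A(V')\oplus(C(\Delta)\ot\ck)$, then for every $\eps>0$ there is an $\eps$-random embedding of $V$ in $V'$.
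\end{theorem}

\begin{proof}
Write $B=B_1\oplus B_2$, with $B_1=A(V')$ and $B_2=C(\Delta,\ck)$. There is one constant $C$ for which the identity of every $A_n(V)\ot M_N$ factors through $B$ by maps of norm at most $C$. Take $n,N$ and $(w,p)$ from Lemma 1.4. The constants in $O(\eps)$ below depend only on $C$, so it suffices to construct an $O(\eps)$-random embedding.

Put $\lambda=\mu_\infty(1)\ge1$. Since $x\sim\infty$, (a) with $I=B$ and $J=0$ gives $|\mu_x(1)-\lambda|\le2\eps$ for all $x$. Hence
\begin{equation}\label{sep}
\mu_x(I)+\mu_y(J)\le\lambda+3\eps\qquad(x\sim y,\ I\cap J=0).
\end{equation}
In particular $|\mu_x(z)-\mu_\infty(z)|\le5\eps$ for every central projection $z$ of the multiplier algebra of $B$.

For clopen $U\subseteq V$, call the finitely many elements $\iota_w(1_U\ot e_{ss'})\ot e_{ii'}$ the \emph{$U$-units}. For $h\in B^{**}$, the definition of $m_t$ gives
\begin{equation}\label{unit}
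|m_t(x,U)(bh)|\le C\|b\|\max\{\|h\,u(y)\|:y\text{ a $U$-unit}\}.
\end{equation}
Suppose that the sets $U_i$ are disjoint and that $y_i$ is a $U_i$-unit. If $\rho$ is a representation of $B$ and $P$ is a finite rank projection on its space, then (\ref{signs}) gives, on taking traces,
\begin{equation}\label{rank}
\sum_i\|P\rho(u(y_i))\|^2\le C^2\operatorname{rank}P .
\end{equation}

We first show that $\mu_x(B_2)=O(\eps)$ for all $x$. The values of $\mu_\infty$ on the clopen subsets of $\Delta$ define a finite Borel measure. Choose a finite rank projection $P\in\ck$ such that $\|(1-P)u(y)(\zeta)\|\le\eps$ for all $V$-units $y$ and all $\zeta\in\Delta$. Let $x_i$ be distinct isolated points of $V$, and let $f_i(\zeta)$ be the maximum of $\|Pu(y)(\zeta)\|$ over the $\{x_i\}$-units $y$. These functions are continuous, and $f_i\to0$ pointwise by (\ref{rank}). So for some $i$ the set $\{f_i\ge\eps\}$ lies in a clopen set $Z$ with $\mu_\infty(Z)<\eps$. Then $\mu_{x_i}(Z)\le6\eps$.

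Let $z$ be the central projection of $B_2$ corresponding to $\Delta\setminus Z$. Apply (\ref{unit}) to $m_t(x_i,V)$ with $h=z(1-P)$, and to $m_t(x_i,\{x_i\})$ with $h=zP$. With (b), this gives $\mu_{x_i}(z)\le(2C+1)\eps$. Hence $\mu_{x_i}(B_2)=O(\eps)$, and so $\mu_x(B_2)=O(\eps)$ for every $x$.

On $B_1$ each $\mu_x$ is a measure on the countable spectrum. Suppose that no point of a set $Z$ is adjacent, within a sheet, to a point of a set $Z'$. By Lemma 1.1(ii), finite subsets of $Z$ and $Z'$ have disjoint open neighbourhoods. So (\ref{sep}) implies
\begin{equation}\label{sep2}
\mu_x(Z)+\mu_y(Z')\le\lambda+3\eps\qquad(x\sim y).
\end{equation}
Choose a finite union of sheets $W$ with $\mu_\infty(W)\ge\lambda-O(\eps)$. By (\ref{sep2}), every $\mu_x$ has mass $O(\eps)$ outside $W$. Let $\nu_x$ be the image of $\lambda^{-1}\mu_x|_W$ under the natural map $W\to V'$. It has total mass $1+O(\eps)$. Condition (R1), with error $O(\eps)$, follows from (\ref{sep2}) applied to the parts of $W$ over $Z$ and over $V'\setminus\mathcal N(Z)$. Condition (R2), with error $O(\eps)$, follows from Lemma 1.1(ii) and the lower semicontinuity of $x\mapsto\mu_x(I)$.

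It remains to arrange (R3). Call $\rho\in W$ \emph{heavy} for $x$ if there are arbitrarily small clopen neighbourhoods $U$ of $x$ having a $U$-unit $y$ with $\|\rho(u(y))\|>\eps$. By (\ref{rank}), $\rho$ is heavy for at most $C^2\eps^{-2}\dim\rho$ points, and $\dim\rho$ is bounded on $W$. Let $Z\subseteq W$ be a finite set of representations which are not heavy for $x$. Then (b) and (\ref{unit}), with $U$ small and $h$ the central projection of $Z$, give $\mu_x(Z)\le(C+1)\eps$. So we may delete from $\mu_x|_W$ all the points which are not heavy for $x$. This changes $\nu_x$ by $O(\eps)$ in norm, and now (R3) holds.
\end{proof}

\section{Type I AF C*-algebras}

A \emph{Borel family} $(A_\alpha)_{\alpha\in\Delta}$ is a family of quotients of one separable C*-algebra such that the norm of the image of each element is a Borel function of $\alpha$. We say that isomorphism is \emph{complete analytic} on a class of C*-algebras if, for every analytic equivalence relation $R$ on $\Delta$, the class contains a Borel family with
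\[
A_\alpha\approx A_\beta\iff\alpha R\beta .
\]
Isomorphism of separable Banach spaces is itself analytic \cite{flr}, so this is the greatest possible complexity. Recall that a C*-algebra is \emph{subhomogeneous} if its irreducible representations have bounded finite dimension.

\begin{theorem}
Let $D$ be an infinite-dimensional AF algebra.

{\rm(i)} If $D$ is not of Type I, then $D\approx F$.

{\rm(ii)} If $D$ is subhomogeneous, then $D\approx C(\Delta)$, or $D\approx C[0,\omega^{\omega^\gamma}]$ for a unique countable ordinal $\gamma$.

{\rm(iii)} In every other case, isomorphism is complete analytic on the class of Type I AF algebras $A$ with $A^*\approx D^*$.
\end{theorem}

Part (i) is Power's theorem \cite{pow}, and (ii) is a routine consequence of classical results. Part (iii) rests on the following more precise statement.

\begin{theorem}
Let $R$ be an analytic quasi-order on $\Delta$. There is a Borel family of AF algebras $A_\alpha$ with the following properties.

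{\rm(i)} The irreducible representations of $A_\alpha$ are finite-dimensional, and $A_\alpha^*$ is isometric to the separable space $(c_0\ot\cR)^*$. Also $A_\alpha$ has a composition series of length $\omega$ whose quotients are $c_0$-sums of matrix algebras.

{\rm(ii)} If $\alpha R\beta$, then $A_\alpha$ is completely isometric to a completely contractively complemented subspace of $A_\beta$. If also $\beta R\alpha$, then $A_\alpha$ and $A_\beta$ are completely isomorphic.

{\rm(iii)} If $\alpha R\beta$ fails, then $A_\alpha$ is not isomorphic to a complemented subspace of $A_\beta\oplus(C(\Delta)\ot\ck)$.
\end{theorem}

The length $\omega$ cannot be reduced.

\begin{theorem}
Let $D$ be an infinite-dimensional AF algebra with a finite composition series whose quotients are $c_0$-sums of matrix algebras and copies of $\ck$. Then $D$ is isomorphic to $c_0$, $\cR$ or $\ck$.
\end{theorem}

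Two standard tools will be used. By the Choi--Effros theorem \cite{ce}, every quotient map of a separable nuclear C*-algebra $A$ has a completely positive contractive section, so that $A\approx I\oplus A/I$ for each closed ideal $I$. By Pe{\l}czy\'nski's decomposition method, $X\prec Y\prec X$ implies $X\approx Y$ if $X\approx c_0(X)$, or if both spaces are isomorphic to their squares. The same method applies to complete isomorphisms.

\medskip
We now construct the graphs. Let $G=SL_3(\mathbb Z)$, let $g_1=1$, and let $g_2,\dots,g_7$ be the elementary matrices $1+e_{ij}$, which generate $G$. By Kazhdan's property (T) \cite{bhv} there is a constant $c$ such that, in every unitary representation of $G$, each vector $\xi$ is within $c\max_i\|g_i\xi-\xi\|$ of its projection onto the invariant vectors.

Assign distinct primes $p_s$ to the finite binary sequences $s$, and let $X_s$ be the $G$-set $\mathbb F_{p_s}^3\setminus\{0\}$. If $s\ne s'$, then $G$ maps onto $SL_3(\mathbb F_{p_s})\times SL_3(\mathbb F_{p_{s'}})$, by the Chinese remainder theorem applied to elementary matrices. Hence $G$ acts transitively on $X_s\times X_{s'}$.

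A \emph{tree} $T$ will be a nonempty set of pairs $\tau=(s,m)\in\bigcup_k(\{0,1\}^k\times\N^k)$ which is closed under initial segments. Put
\[
\pr(T)=\{\alpha\in\Delta:\text{ for some }\gamma\in\N^\N,\ (\alpha|k,\gamma|k)\in T\text{ for all }k\}.
\]
For each node $\tau=(s,m)$ take a copy $X_\tau$ of $X_s$, and let $Y_T$ be the disjoint union of these $G$-sets. For $y\in Y_T$ and $0\le i\le8$ we take a vertex $(y,i)$, of \emph{sort} $i$ and height $i$, together with \emph{markers} $(y,i,k)$, $k\in\N$, of height $17-i$. Markers have no sort. The edges are:
\begin{itemize}
\item $(y,0)\sim(y,i)\sim(g_iy,8)$ for $1\le i\le7$;
\item $(y,i)\sim(y,i,k)$ for all $i$ and $k$;
\item $(y,0)\sim(y',0)$ whenever $y\in X_\tau$ and $y'\in X_{\tau'}$ with $\tau,\tau'$ comparable.
\end{itemize}
Identify each vertex or marker of height $h$ with the last point of its own copy of the ordinal interval $[0,\omega^h]$, so that it has Cantor--Bendixson rank $h$. Let $V_T$ be the one-point compactification of the disjoint union of these intervals. Make each point adjacent to itself and to $\infty$. The resulting relation is closed, so $V_T$ is a compact graph.

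\begin{lemma}
There is an $\eps>0$ such that, whenever $V_T$ has an $\eps$-random embedding in $V_{T'}$, we have $\pr(T)\subseteq\pr(T')$.
\end{lemma}

\begin{proof}
Let $(\nu_x)$ be an $\eps$-random embedding, with constant $K$ in (R3). The constants in $O(\eps)$ are now absolute.

\medskip\noindent\emph{Step 1: sorts are preserved.} Let $O_h$ be the set of points of $V_{T'}$ of rank less than $h$. We show by induction that $\nu_x(O_h)\le h\eps$ if $x$ has rank at least $h$. This is trivial for $h=0$. For $h\ge1$, the point $x$ is a limit of distinct points $x_i$ of rank at least $h-1$. If $Z\subseteq O_h$ is finite, then $Z\cup O_{h-1}$ is open, and $\nu_{x_i}(Z)=0$ for large $i$ by (R3). So (R2) gives $\nu_x(Z)\le(h-1)\eps+\eps$, as required.

Let $x$ be a vertex of sort $i$. Let $Z$ be a finite set of points of $V_{T'}$, each with only finitely many neighbours of rank at least $17-i$. By (R3), some marker $x'$ of $x$ gives no mass to the finite set $\mathcal N(Z)\setminus O_{17-i}$. Then (R1) gives
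\[
\nu_x(Z)\le\nu_{x'}(O_{17-i})+\eps\le18\eps .
\]
The only points with infinitely many neighbours of rank at least $17-i$ are $\infty$ and the vertices of sort at most $i$. Also $\nu_x(O_i)\le8\eps$, and $\nu_x(\{\infty\})=0$ for all but finitely many $x$. So, with finitely many exceptions, a vertex $x$ of sort $i$ has all but $O(\eps)$ of the mass of $\nu_x$ on vertices of sort $i$.

\medskip\noindent\emph{Step 2: the primes are preserved.} Let $\alpha\in\pr(T)$, with a corresponding branch $(\tau_k)$, and put $X^k=X_{\tau_k}$. Take $k$ so large that no vertex over $X^k$ is exceptional. For $x\in X^k$ define measures on $Y_{T'}$ by
\[
\nu^i_x(y)=\nu_{(x,i)}(\{(y,i)\}).
\]
They have mass $1+O(\eps)$. By (R1) and Step 1, for $Z\subseteq Y_{T'}$ and $1\le i\le7$,
\[
\nu^0_x(Z)\le\nu^i_x(Z)+O(\eps)\le\nu^8_{g_ix}(g_iZ)+O(\eps).
\]
As this holds for all $Z$, we get $\|g_i\nu^0_x-\nu^8_{g_ix}\|_1=O(\eps)$. Comparing with the case $i=1$ at the point $g_ix$ gives $\|g_i\nu^0_x-\nu^0_{g_ix}\|_1=O(\eps)$. Hence the vector
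\[
\xi(x,y)=\bigl(\nu^0_x(y)/|X^k|\bigr)^{1/2}\quad\text{in }\ell^2(X^k\times Y_{T'})
\]
satisfies $\|g_i\xi-\xi\|^2=O(\eps)$. By property (T), it is within $O(\sqrt\eps)$ of its invariant part $\xi_0$.

Let $T_k$ be the set of nodes of $T'$ with first coordinate $\alpha|k$. If $\tau\notin T_k$, then $X^k\times X_\tau$ is a single orbit. By (R3), $\xi$ is supported on a proportion at most $K/|X^k|$ of this orbit. So, on this orbit, $\|\xi_0\|^2\le K|X^k|^{-1}\|\xi\|^2$. Define a measure on $T'$ by
\[
\lambda_k(\tau)=\E_{x\in X^k}\,\nu^0_x(X_\tau).
\]
Since $|X^k|\to\infty$, we conclude that for all $k$ beyond some $k_0$,
\begin{equation}\label{col}
\lambda_k(T'\setminus T_k)=O(\eps),\qquad\lambda_k(T_k)=1+O(\eps).
\end{equation}

\medskip\noindent\emph{Step 3: a branch.} For $k\ge k_0$ choose a finite set $Z_k\subseteq T_k$ with $\lambda_k(Z_k)\ge1-O(\eps)$. Let $l>k$. Every vertex of sort $0$ over $X^k$ is adjacent to every vertex of sort $0$ over $X^l$. Average (R1) over these pairs, and use Step 1 and (\ref{col}). We find that the nodes of $T_l$ which extend a node of $Z_k$ have $\lambda_l$-measure at least $1-O(\eps)$. Fix $\eps$ so that this bound exceeds $1/2$.

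For $\tau$ in the tree $\bigcup_kT_k$, let $T_l(\tau)$ be the set of nodes of $T_l$ extending $\tau$. Pass to a subsequence of $l$ along which every $\lambda_l(T_l(\tau))$ converges, and call the limit $\lambda(\tau)$. Since $Z_k$ is finite, $\sum_{\tau\in T_k}\lambda(\tau)\ge1/2$ for $k\ge k_0$. By Fatou's lemma, $\lambda(\tau)$ is at least the sum of $\lambda$ over the immediate successors of $\tau$. Hence the decreasing limit
\[
\lambda^*(\tau)=\lim_k\sum_{\tau'\in T_k(\tau)}\lambda(\tau')
\]
exists, and it is at least $1/2$ at the root. By dominated convergence, $\lambda^*(\tau)$ equals the sum of $\lambda^*$ over the immediate successors of $\tau$. So there is an infinite branch of $\bigcup_kT_k$ on which $\lambda^*>0$. Therefore $\alpha\in\pr(T')$.
\end{proof}

\begin{proof}[The proof of Theorem 2.2]
By the normal form theorem of Louveau and Rosendal \cite{lr} (restated in \cite[Section 5]{flr}), there is a tree $S$ on $\{0,1\}\times\{0,1\}\times\N$ with these two properties:
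\begin{itemize}
\item $\alpha R\beta$ if and only if, for some $\gamma\in\N^\N$, $(\alpha|k,\beta|k,\gamma|k)\in S$ for all $k$;
\item if $(s,s',m)\in S$ and $(s',s'',m')\in S$, then $(s,s'',m+m')\in S$.
\end{itemize}
Let $T^\alpha$ consist of the pairs $(s,m)$, of any length $k$, with $(s,\alpha|k,m)\in S$. Then $\pr(T^\alpha)=\{\beta:\beta R\alpha\}$. Put $A_\alpha=A(V_{T^\alpha})$.

By Lemma 1.1(iii), each $A_\alpha$ is a quotient of the algebra of the full tree. The quotient norm of an element is its supremum over those irreducible representations which factor through $A_\alpha$. For each of the countably many representations, this condition involves only finitely many nodes, and so is clopen in $\alpha$. Thus the family is Borel.

The first sentence of (i) follows from Lemma 1.1(i). The points of $V_T$ have rank at most $18$. So the series $(J_j)$ in the proof of that lemma refines to a finite series whose quotients are $c_0$-sums of matrix algebras. Taking the $k$th ideal of this series in every summand of $A_\alpha$, for $k=1,2,\dots$, gives a series of length $\omega$.

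Suppose that $\alpha R\beta$, with witness $\gamma$. The map $(s,m)\mapsto(s,m+\gamma|k)$, on nodes of length $k$, is an isomorphism of $T^\alpha$ onto a subtree of $T^\beta$, and it preserves first coordinates. It identifies $V_{T^\alpha}$ with a closed subset of $V_{T^\beta}$ carrying the induced adjacency. So $A_\alpha$ is a quotient of $A_\beta$, and the Choi--Effros section gives the first assertion of (ii). Each algebra $A(V)$ is $*$-isomorphic to $A(V)\oplus A(V)$, so the decomposition method gives the second.

Finally, suppose that $A_\alpha\prec A_\beta\oplus(C(\Delta)\ot\ck)$. Theorem 1.5 and Lemma 2.4 give $\alpha\in\pr(T^\alpha)\subseteq\pr(T^\beta)$. That is, $\alpha R\beta$.
\end{proof}

\begin{proof}[The proof of Theorem 2.1]
(ii) A subhomogeneous algebra has a finite composition series with homogeneous quotients. A homogeneous algebra of degree $k$ is the section algebra of a locally trivial $M_k$-bundle over its spectrum $X$ \cite{fel}. In the AF case $X$ is a countable disjoint union of compact open sets over which the bundle is trivial, so the algebra is $C_0(X,M_k)$. By the Choi--Effros theorem, $D\approx C_0(Y)$ for an infinite, second countable, locally compact space $Y$. This space is isomorphic to $C(Y\cup\{\infty\})$. Now apply the theorems of Milutin \cite{mil} and of Bessaga and Pe{\l}czy\'nski \cite{bp}.

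(iii) Every nonzero quotient of $D$ has a nonzero commutative hereditary subalgebra \cite[Chapter 6]{ped}. Being AF, it therefore has a nonzero abelian projection. So $D$ has a countable composition series in which each quotient $D_j$ is generated, as an ideal, by a projection $e_j$ with $e_jD_je_j\cong C(X_j)$, where $X_j$ is closed in $\Delta$.

By Brown's theorem \cite{bro}, $D_j\ot\ck\cong C(X_j)\ot\ck$. Thus $D_j$ is a corner of a quotient of $C(\Delta)\ot\ck$, and so it is isometric to a contractively complemented subspace of $C(\Delta)\ot\ck$. Let $Q$ be the $c_0$-sum of the $D_j$. Then $Q$ is a Type I AF algebra, and
\[
Q\prec c_0(C(\Delta)\ot\ck)\prec C(\Delta)\ot\ck .
\]
Moreover $Q^{**}\cong\prod_jD_j^{**}\cong D^{**}$, so that $Q^*\approx D^*$.

Given an analytic equivalence relation $R$, take $A_\alpha$ from Theorem 2.2 and put $B_\alpha=A_\alpha\oplus Q$. By parts (ii) and (iii) of that theorem, $B_\alpha\approx B_\beta$ if and only if $\alpha R\beta$.

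It remains to identify the duals. Put $Z=(c_0\ot\cR)^*$. As $D$ is not subhomogeneous, $D^{**}$ has a direct summand which is $B(\ell^2)$ or a product of matrix algebras of unbounded size. Block diagonal compression shows that $Z\prec D^*$. Since $Z\approx Z\oplus Z$, we obtain $B_\alpha^*\approx Z\oplus D^*\approx D^*$.
\end{proof}

\begin{proof}[The proof of Theorem 2.3]
By the Choi--Effros theorem we may assume that $D$ is itself a $c_0$-sum of matrix algebras and copies of $\ck$. If $\ck$ occurs, then $\ck\prec D\prec\ck$. If it does not, but the matrix sizes are unbounded, then $\cR\prec D\prec\cR$. Each of $\ck$ and $\cR$ contains its own $c_0$-sum as a complemented subspace, and so is isomorphic to that sum. Hence the decomposition method applies in both cases. In the remaining case $D\approx c_0$.
\end{proof}

\begin{corollary}
There are $2^{\aleph_0}$ AF algebras, with isometric separable duals, none of which is isomorphic to a complemented subspace of another. On the AF algebras with separable dual, neither Banach space isomorphism nor complete isomorphism is Borel reducible to the orbit equivalence relation of a Polish group action. In particular, neither is classifiable by countable structures.
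\end{corollary}

\begin{proof}
For the first statement take $R$ to be equality in Theorem 2.2. For the second, take $R$ to be eventual agreement of sequences in $\Delta^\N\cong\Delta$. By Kechris and Louveau \cite{kl}, this relation is not Borel reducible to any such orbit equivalence relation.
\end{proof}

\begin{remark}
The first part of the proof of Theorem 1.5 shows that no algebra $A(V)$ is isomorphic to a complemented subspace of $C(\Delta)\ot\ck$, although its dual is separable and its irreducible representations are finite-dimensional. The obstruction comes from the failure of the Hausdorff property in the spectrum. Our methods do not decide whether the Type I AF algebras with Hausdorff spectrum admit a Banach space classification by ordinal invariants.
\end{remark}

\begin{thebibliography}{99}
\bibitem{ami} D. Amir, Projections onto continuous function spaces, Proc. Amer. Math. Soc. 15 (1964), 396--402.
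\bibitem{ara} J. Arazy, Linear topological classification of matroid C*-algebras, Math. Scand. 52 (1983), 89--111.
\bibitem{bhv} B. Bekka, P. de la Harpe and A. Valette, \emph{Kazhdan's Property (T)}, Cambridge University Press, 2008.
\bibitem{bp} C. Bessaga and A. Pe{\l}czy\'nski, Spaces of continuous functions IV, Studia Math. 19 (1960), 53--62.
\bibitem{bro} L. G. Brown, Stable isomorphism of hereditary subalgebras of C*-algebras, Pacific J. Math. 71 (1977), 335--348.
\bibitem{ce} M.-D. Choi and E. G. Effros, The completely positive lifting problem for C*-algebras, Ann. of Math. 104 (1976), 585--609.
\bibitem{ell} G. A. Elliott, On the classification of inductive limits of sequences of semisimple finite-dimensional algebras, J. Algebra 38 (1976), 29--44.
\bibitem{fel} J. M. G. Fell, The structure of algebras of operator fields, Acta Math. 106 (1961), 233--280.
\bibitem{flr} V. Ferenczi, A. Louveau and C. Rosendal, The complexity of classifying separable Banach spaces up to isomorphism, J. London Math. Soc. 79 (2009), 323--345; arXiv:math/0610289.
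\bibitem{haa} U. Haagerup, The Grothendieck inequality for bilinear forms on C*-algebras, Adv. Math. 56 (1985), 93--116.
\bibitem{hp} U. Haagerup and G. Pisier, Bounded linear operators between C*-algebras, Duke Math. J. 71 (1993), 889--925; arXiv:math/9302214.
\bibitem{hrs} U. Haagerup, H. P. Rosenthal and F. A. Sukochev, Banach embedding properties of non-commutative $L^p$-spaces, Mem. Amer. Math. Soc. 163 (2003), no. 776.
\bibitem{hum} D. Hume, A continuum of expanders, Fund. Math. 238 (2017), 143--152.
\bibitem{kl} A. S. Kechris and A. Louveau, The classification of hypersmooth Borel equivalence relations, J. Amer. Math. Soc. 10 (1997), 215--242.
\bibitem{kir} E. Kirchberg, On subalgebras of the CAR-algebra, J. Funct. Anal. 129 (1995), 35--63.
\bibitem{lr} A. Louveau and C. Rosendal, Complete analytic equivalence relations, Trans. Amer. Math. Soc. 357 (2005), 4839--4866.
\bibitem{mil} A. A. Milutin, Isomorphism of the spaces of continuous functions over compact sets of the cardinality of the continuum, Teor. Funktsii Funktsional. Anal. i Prilozhen. 2 (1966), 150--156.
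\bibitem{pau} V. Paulsen, \emph{Completely Bounded Maps and Operator Algebras}, Cambridge University Press, 2002.
\bibitem{ped} G. K. Pedersen, \emph{C*-algebras and their Automorphism Groups}, Academic Press, 1979.
\bibitem{pow} S. C. Power, On the Banach space isomorphism type of AF C*-algebras and their triangular subalgebras, arXiv:funct-an/9406003.
\bibitem{ros} H. P. Rosenthal, Banach and operator space structure of C*-algebras, in \emph{Trends in Banach Spaces and Operator Theory}, Contemp. Math. 321, Amer. Math. Soc., 2003.
\bibitem{som} D. W. B. Somerset, The inner derivations and the primitive ideal space of a C*-algebra, J. Operator Theory 29 (1993), 307--321.
\end{thebibliography}

\end{document}
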